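# The square of the Dolbeault–Dirac operator on quantum projective space from one matrix entry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matassa computed the square of the Dolbeault–Dirac element of quantum projective space modulo the quantized Levi factor. We give a short proof from the defining relations of $U_q(\mathfrak{sl}_{N+1})$. An invariant matrix over the quantum group has all its entries in the Levi factor as soon as one corner entry lies there. This reduces the theorem to one $\mathfrak{sl}_2$ relation, one Serre relation and a telescoping sum.

## 1. Introduction

**Known results.** Krähmer [K] constructed Dirac operators on quantum irreducible flag manifolds. For quantum projective spaces, D'Andrea and Dąbrowski [DD] related the square of a Dirac operator on equivariant forms to a Casimir element, and deduced that it has compact resolvent. Das, Ó Buachalla and Somberg [DOS] later obtained a Dolbeault–Dirac spectral triple from noncommutative Kähler geometry.

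Krähmer and Tucker-Simmons [KTS] defined an algebraic element $D=\eth+\eth^*\in U_q(\mathfrak g)\otimes \mathrm{Cl}_q$ and proved that $\eth^2=0$. Matassa [M1, Theorem 8.4] computed $D^2$ modulo the Levi factor for projective spaces. His identity holds in the algebra itself, before $D$ acts on any space of forms. Such algebraic formulas do not hold for all irreducible flag manifolds; see [M2, M3].

The only proof of Matassa's identity that I know is the original one. It derives the diagonal and off-diagonal commutation relations of the quantum Clifford algebra [M1, §6.3]. It then derives those between the root vectors and their adjoints by a series of inductions [M1, §7.2], and matches the two lists. It also quotes $\eth^2=0$ from [KTS] and Zwicknagl's theorem on twisted quantum Schubert cells [Z].

**What is new.** The theorem is Matassa's, and the contribution here is the proof. It needs neither list of commutation relations and neither quoted theorem. It covers every rank and every normalization allowed in [M1]. Section 3 checks that $D$ is invariant, and Section 4 is the proof proper. We also correct a constant in the statement of [M1]. Section 5, which the proof does not use, recovers the Casimir form of the identity and the compact resolvent property.

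**Borrowed ideas.** D'Andrea and Dąbrowski evaluate their Laplacian on one extremal component of an equivariant form [DD, §6]. Our Lemma 3 makes a reduction of this kind available inside the algebra, where it also replaces the commutation relations. The lemma is a version of a standard fact: the tensor product of a lowest weight module and a highest weight module is generated by the product of the extremal vectors (cf. [L, §23.3]). The invariance in Section 3 is standard (cf. [K, M3]), but we prove it in full.

## 2. The theorem

We use the conventions of [M1]. Fix $N\ge1$ and a real number $q>0$, $q\neq1$. The algebra $U=U_q(\mathfrak{sl}_{N+1})$ has generators $E_i,F_i,K_i^{\pm1}$ for $1\le i\le N$. The $K_i$ commute, and with $(a_{ij})$ the Cartan matrix,
$$K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}.$$
The $E_i$, and likewise the $F_i$, satisfy the Serre relations
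$$[E_i,E_j]=0\quad(|i-j|>1),\qquad E_i^2E_j+E_jE_i^2=(q+q^{-1})E_iE_jE_i\quad(|i-j|=1).$$
In the Hopf $*$-structure each $K_i$ is grouplike and self-adjoint, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
$$E_i^*=K_iF_i,\qquad F_i^*=E_iK_i^{-1}=-S^{-1}(E_i).$$
The adjoint action is $a\triangleright x=a_{(1)}xS(a_{(2)})$. The Levi factor $L=U_q(\mathfrak l)$ is the Hopf $*$-subalgebra generated by all $K_i^{\pm1}$ and by $E_j,F_j$ with $j<N$.

**Root vectors.** The root vector for $\xi_i=\alpha_i+\dots+\alpha_N$ is $Y_i=T_i\cdots T_{N-1}(E_N)$. Here the Lusztig automorphism $T_i$ fixes $E_j$ for $j>i+1$, and $T_i(E_{i+1})=-E_iE_{i+1}+q^{-1}E_{i+1}E_i$. Put
$$X_i=q^{-i/2}S^{-1}(Y_i),\qquad C=\sum_{i=1}^N X_iX_i^*.$$
In the notation of [M1], $Y_i=E_{\xi_i}$ and $C=\sum_i q^{-i}\mathcal E_i\mathcal E_i^*$.

**Exterior algebras.** The $L$-module $\mathfrak u_+$ has a basis $e_1,\dots,e_N$, where $e_i$ has weight $\xi_i$ and
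$$E_je_i=-\delta_{i,j+1}\,q^{-1/2}e_j,\qquad F_je_i=-\delta_{ij}\,q^{1/2}e_{j+1}\qquad(j<N).\tag{1}$$
Its quantum exterior algebra $\Lambda=\bigoplus_{k=0}^N\Lambda^k$ is the $L$-module algebra with relations $e_i^2=0$ and $e_je_i=-qe_ie_j$ for $i<j$. The dual exterior algebra has generators $f_i$ and relations $f_i^2=0$ and $f_if_j=-qf_jf_i$ for $i<j$. The two algebras have bases
$$e_I=e_{i_1}\cdots e_{i_k},\qquad f_I=f_{i_k}\cdots f_{i_1},\qquad I=\{i_1<\dots<i_k\}.$$

**The operator.** Choose $\lambda_k\in\mathbb C^\times$ and $\lambda_k'>0$ for $0\le k\le N$, and put $c_k=|\lambda_k|^2/\lambda'_k$. Define a bilinear pairing and a Hermitian inner product by
$$\langle f_I,e_J\rangle=\lambda_{|I|}\delta_{IJ},\qquad (e_I,e_J)'=\lambda'_{|I|}\delta_{IJ}.$$
Inner products are conjugate-linear in the first variable. Define $\gamma_i\in\mathrm{Cl}_q=\operatorname{End}\Lambda$ by $\langle y,\gamma_ix\rangle=\langle yf_i,x\rangle$. With adjoints in $\operatorname{End}\Lambda$ taken for $(\cdot,\cdot)'$, set
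$$\eth=\sum_iX_i\otimes\gamma_i,\qquad D=\eth+\eth^*\in U\otimes\operatorname{End}\Lambda .$$

**Theorem (Matassa).** *Suppose that $c_{k+1}/c_k=q^{-2}c_k/c_{k-1}$ for $1\le k\le N-1$. Then*
$$D^2-C\otimes T\in L\otimes\operatorname{End}\Lambda,\qquad\text{where}\quad T|_{\Lambda^k}=\frac{c_1}{c_0}\,q^{-2k}.$$

**Remark on the constant.** The statement in [M1] omits the factor $c_1/c_0$ for $k>2$. This comes from a slip at the end of that proof in solving the recursion, whose solution is $c_k=c_0(c_1/c_0)^kq^{-k(k-1)}$. The operator $T$ obtained there before this step is the one above.

The two statements agree if $c_0=c_1$ or $N\le2$. Otherwise the factor is necessary, because $C\notin L$. To see this, give $\operatorname{End}\mathbb C^{N+1}$ the adjoint action and an invariant inner product. The projection $p$ onto the last basis vector is $L$-invariant, and $F_N\triangleright p\ne0$. Hence $(p,C\triangleright p)\ge q^{-N}\|F_N\triangleright p\|^2>0$, whereas $C\in L$ would give $C\triangleright p=\varepsilon(C)p=0$.

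## 3. Invariance

Let $(\cdot,\cdot)$ be the inner product for which the $e_I$ are orthonormal. Let $\mathfrak e_i$ be left multiplication by $e_i$, and let $\mathfrak i_i$ be its adjoint for $(\cdot,\cdot)$. Thus $\mathfrak e_ie_I=0$ for $i\in I$, and
$$\mathfrak e_ie_I=(-q)^{n_i(I)}e_{I\cup\{i\}}\quad(i\notin I),\qquad n_i(I)=\#\{j\in I:j<i\}.\tag{2}$$
We work with the unscaled operators
$$\partial=\sum_iX_i\otimes\mathfrak i_i,\qquad d=\sum_iX_i^*\otimes\mathfrak e_i.$$

Let $\rho$ denote the action of $L$ on $\Lambda$. By (1) and the coproduct, $E_j$ acts on $e_I$ by replacing $j+1$ with $j$ and multiplying by $-q^{-1/2}$. Likewise $F_j$ replaces $j$ with $j+1$ and multiplies by $-q^{1/2}$. In both cases the result is zero if the old index is absent or the new one is already present. So $\rho(E_j)$ and $\rho(K_jF_j)$ are adjoint, and $\rho$ is a $*$-representation.

Call an element of $U\otimes\operatorname{End}\Lambda$ *invariant* if it commutes with $\Delta(a)=a_{(1)}\otimes\rho(a_{(2)})$ for every $a\in L$. The invariant elements form an algebra closed under adjoints.

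**Lemma 1.** *The map $e_i\mapsto q^{-i/2}Y_i$ intertwines (1) with the adjoint action of $L$.*

*Proof.* By descending induction, $Y_{i+1}$ is a linear combination of words containing each of $E_{i+1},\dots,E_N$ once. Both $T_i$ and $-E_i\triangleright$ change only the letter $E_{i+1}$ in such a word, and they change it in the same way. This continues the induction, shows that $Y_i$ has weight $\xi_i$, and gives
$$Y_i=-E_i\triangleright Y_{i+1}=-E_iY_{i+1}+q^{-1}Y_{i+1}E_i\qquad(i<N).\tag{3}$$
In the same way, the Serre relation $E_i^2\triangleright E_{i+1}=0$ gives $E_i\triangleright Y_i=0$ for $i<N$. Clearly $E_j\triangleright Y_i=0$ for $j<i-1$. For $i<j<N$,
$$E_j\triangleright Y_i=\pm E_i\cdots E_{j-2}\,(E_jE_{j-1}E_j)\triangleright Y_{j+1}=0$$
by the Serre relation, since $E_{j-1}$ and $E_j^2$ both kill $Y_{j+1}$.

Finally let $j<N$. Then $F_j\triangleright Y_N=0$, and descending induction gives
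$$F_j\triangleright Y_i=-E_i\triangleright(F_j\triangleright Y_{i+1})+\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}\triangleright Y_{i+1}=-\delta_{ij}Y_{i+1}.$$
The first term vanishes because $F_j\triangleright Y_{i+1}$ is $0$ or $-Y_{i+2}$. Rescaling by $q^{-i/2}$ gives (1). ∎

**Lemma 2.** *The elements $\partial$, $d$ and $C\otimes1$ are invariant, and $C$ commutes with $L$.*

*Proof.* For $a\in L$ write $ae_i=\sum_j\pi_{ji}(a)e_j$. Lemma 1 and the Hopf algebra identity $aS^{-1}(x)=S^{-1}(a_{(2)}\triangleright x)\,a_{(1)}$ give
$$aX_i=\sum_j\pi_{ji}(a_{(2)})\,X_ja_{(1)}.$$
Since $\Lambda$ is a module algebra, $\rho(a)\mathfrak e_j=\sum_i\pi_{ij}(a_{(1)})\,\mathfrak e_i\rho(a_{(2)})$. Taking adjoints and replacing $a$ by $a^*$ gives
$$\mathfrak i_j\rho(a)=\sum_i\pi_{ji}(a_{(1)})\,\rho(a_{(2)})\mathfrak i_i.$$
Therefore
$$\Delta(a)\,\partial=\sum_{i,j}X_ja_{(1)}\otimes\pi_{ji}(a_{(2)})\rho(a_{(3)})\mathfrak i_i=\partial\,\Delta(a).$$
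So $\partial$ and its adjoint $d$ are invariant. On $\Lambda^0$ the element $\partial d$ is $C$ and $\Delta(a)$ is $a$, so $C$ commutes with $L$. As $\Delta(L)\subset L\otimes L$, the element $C\otimes1$ is invariant. ∎

## 4. Proof of the theorem

For $A=\sum_sa_s\otimes\phi_s\in U\otimes\operatorname{End}\Lambda$ and $u,v\in\Lambda$, define the matrix entry
$$A(u,v)=\sum_s(u,\phi_sv)\,a_s\in U.$$
Put $w_k=e_{N-k+1}\cdots e_N$, with $w_0=1$. By the description of $\rho$, the $F_j$ with $j<N$ kill $w_k$, and the $E_j$ with $j<N$ generate $\Lambda^k$ from it.

**Lemma 3 (corner lemma).** *Let $B=0$ or $B=L$, and let $A$ be invariant. If $A(w_l,w_k)\in B$, then $A(u,v)\in B$ for all $u\in\Lambda^l$ and $v\in\Lambda^k$.*

*Proof.* Let $x$ be $E_j$ or $E_j^*$, with $j<N$. In both cases $\Delta(x)=x\otimes1+K_j\otimes x$, so invariance says
$$xA(u,v)+K_jA(x^*u,v)=A(u,v)x+A(u,xv)K_j.$$
Since $B$ is an $L$-bimodule and $K_j$ is invertible in $L$, whenever $A(u,v)\in B$ we have
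$$A(u,xv)\in B\iff A(x^*u,v)\in B.$$

Take $x=E_j$ and $u=w_l$, so that $x^*u=0$. The subspace $\{v\in\Lambda^k:A(w_l,v)\in B\}$ is then stable under every $E_j$. It contains $w_k$, so it is $\Lambda^k$.

Now take $x=E_j^*$. The subspace $\{u\in\Lambda^l:A(u,\Lambda^k)\subset B\}$ is stable under every $E_j$. It contains $w_l$, so it is $\Lambda^l$. ∎

**Step 1: $\partial^2=d^2=0$.** We may assume $N\ge2$. If $i<j$ and every element of $J$ exceeds $j$, then
$$\partial^2(e_J,\,e_ie_je_J)=\sum_{a,b}(e_be_ae_J,\,e_ie_je_J)\,X_aX_b=X_jX_i-qX_iX_j.\tag{4}$$
By (3), the equation $Y_{N-1}Y_N=qY_NY_{N-1}$ is a Serre relation. Applying $S^{-1}$ to it gives $\partial^2(w_0,w_2)=0$.

By Lemma 3 with $B=0$, the element $\partial^2$ vanishes on $\Lambda^2$. Taking $J=\emptyset$, we see that the right side of (4) is zero for all $i<j$. Every corner $\partial^2(w_{k-2},w_k)$ has the form (4), so Lemma 3 gives $\partial^2=0$. Taking adjoints gives $d^2=0$.

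**Step 2: the element $Z=\partial d+q^2d\partial-C\otimes1$ lies in $L\otimes\operatorname{End}\Lambda$.** It is invariant and preserves degree. By (2), its diagonal entries are
$$Z(e_I,e_I)=\sum_{i\notin I}q^{2n_i(I)}X_iX_i^*+\sum_{i\in I}q^{2n_i(I)+2}X_i^*X_i-C.\tag{5}$$
Put $P_j=\sum_{i\ge j}X_iX_i^*$, with $P_{N+1}=0$. In degree one, (5) reads
$$Z(e_j,e_j)=q^2X_j^*X_j+q^2P_{j+1}-P_j.$$
Since $X_N=-q^{-N/2}F_N^*$, the corner in degree one is
$$Z(e_N,e_N)=q^{-N}\bigl(q^2F_NF_N^*-F_N^*F_N\bigr)=-q^{2-N}[E_N,F_N]K_N^{-1}\in L.$$
By Lemma 3, $Z(e_j,e_j)\in L$ for every $j$.

Now take any degree $k$ and put $m=N-k+1$. Formula (5) for $I=\{m,\dots,N\}$ gives
$$Z(w_k,w_k)=\sum_{j=m}^Nq^{2(j-m)+2}X_j^*X_j-P_m=\sum_{j=m}^Nq^{2(j-m)}Z(e_j,e_j)\in L,$$
because the terms $P_j$ in the last sum telescope. By Lemma 3, every entry of $Z$ lies in $L$.

**Step 3: the scalars.** The anti-isomorphism $e_i\mapsto f_i$ sends $e_I$ to $f_I$, so right multiplication by $f_i$ has the same matrix as $\mathfrak e_i$. The definitions therefore give, on $\Lambda^k$,
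$$\eth=\frac{\lambda_k}{\lambda_{k-1}}\,\partial,\qquad \eth^*=\frac{\bar\lambda_{k+1}}{\bar\lambda_k}\,\frac{\lambda'_k}{\lambda'_{k+1}}\,d.$$
The hypothesis says that $c_{k+1}/c_k=(c_1/c_0)q^{-2k}$ for $0\le k<N$. By Step 1, on $\Lambda^k$,
$$D^2=\frac{c_{k+1}}{c_k}\,\partial d+\frac{c_k}{c_{k-1}}\,d\partial=\frac{c_1}{c_0}\,q^{-2k}\,(C\otimes1+Z).$$
For $k=0$ and $k=N$, terms with an undefined coefficient are omitted, since $\partial$ vanishes on $\Lambda^0$ and $d$ vanishes on $\Lambda^N$. Step 2 now proves the theorem. ∎

## 5. The Casimir element and compact resolvent

Matassa draws two consequences from the theorem [M1, Theorems 8.7 and 8.9], using the Casimir element of [DD, §3.1]. We include them for completeness.

Adjoin to $U$ and $L$ the elements $K_\mu$ for $\mu$ in the weight lattice. Let $\eta_1,\dots,\eta_{N+1}$ be the weights of $\mathbb C^{N+1}$, so that $\alpha_i=\eta_i-\eta_{i+1}$, and put $\kappa_j=K_{-2\eta_j}$. For $1\le i<j\le N+1$ define
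$$W_{j-1,j}=F_{j-1},\qquad W_{ij}=F_iW_{i+1,j}-q^{-1}W_{i+1,j}F_i\quad(i<j-1),$$
and set $C_j=\sum_{i<j}q^{-i}W_{ij}^*W_{ij}$. By (3), $X_i^*=-q^{-i/2}W_{i,N+1}$, so $C_{N+1}=C$. Up to conventions and an affine normalization, the Casimir element of [DD] is
$$\mathcal C=\sum_{j=1}^{N+1}\kappa_j\Bigl(q^{N+1-j}C_j+\frac{q^{N+3-2j}}{(q-q^{-1})^2}\Bigr)\in\kappa_{N+1}C+L.$$
Lemma 2 shortens the proof of its centrality.

**Lemma 4 ([DD]).** *The element $\mathcal C$ is central.*

*Proof.* It is self-adjoint of weight zero, so it suffices to show that it commutes with each $F=F_r$. The summands with $j<r$ clearly do. Those with $j>r+1$ do by Lemma 2 in rank $j-1$.

In the two remaining summands, the Cartan terms and the term containing $W_{r,r+1}$ add up to
$$q^{N+2-2r}K_{-\eta_r-\eta_{r+1}}\Bigl(E_rF_r+\frac{q^{-1}K_r+qK_r^{-1}}{(q-q^{-1})^2}\Bigr).$$
This commutes with $F$, because the bracket is the usual $\mathfrak{sl}_2$ Casimir element.

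What is left is a linear combination of the elements $q\kappa_ra^*a+\kappa_{r+1}b^*b$ for $i<r$, where $a=W_{ir}$ and $b=W_{i,r+1}$. Each word in $a$ contains $F_{r-1}$ once, and its other letters commute with $F$ and $F^*$. Hence $b=aF-q^{-1}Fa$ and $a^*F=q^{-1}Fa^*$, and the Serre relation gives $bF=qFb$. It follows that
$$b^*F-qFb^*=q^{-1}[F^*F-q^2FF^*,\,a^*]=-K_r^{-2}a^*.$$
Consequently $[\kappa_ra^*a,F]=\kappa_ra^*b$ and $[\kappa_{r+1}b^*b,F]=-q\kappa_ra^*b$, and the two contributions cancel. ∎

We use the Peter–Weyl theorem [KS, Chapter 11] in the following form. For the Haar inner product, the left regular action of $U$ on $\mathbb C_q[SU(N+1)]$ is a $*$-representation. It is an orthogonal sum of finite-dimensional isotypic components, one for each irreducible type 1 module.

The spinor space $\mathcal S$ consists of the $\Delta(L)$-invariant vectors in $\mathbb C_q[SU(N+1)]\otimes\Lambda$. It is preserved by $D$, by Lemma 2. With our coproduct, invariance reads
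$$(a\otimes1)\psi=\bigl(1\otimes\rho(S^{-1}a)\bigr)\psi\qquad(a\in L).\tag{6}$$
(The condition is printed in [M1] with $S$, which corresponds to the opposite coproduct.)

**Corollary.** *Under the hypothesis of the theorem, $D^2$ acts on $\mathcal S$ as $(c_1/c_0)\,\mathcal C\otimes1$ plus an element of $L\otimes\operatorname{End}\Lambda$. The operator $D$ is essentially self-adjoint on $\mathcal S$, and its closure has compact resolvent.*

*Proof.* The element $\kappa_{N+1}$ acts on $\Lambda^k$ by $q^{2k}$. By (6), $\kappa_{N+1}\otimes1$ acts on spinors of degree $k$ by $q^{-2k}$. So $C\otimes T$ acts on $\mathcal S$ as $(c_1/c_0)\,C\kappa_{N+1}\otimes1$, which proves the first claim.

The remainder is bounded on $\mathcal S$, by (6) and because $\Lambda$ is finite-dimensional. The Peter–Weyl decomposition splits $\mathcal S$ into orthogonal finite-dimensional blocks, and $D$ restricts to a symmetric operator on each. On the block of lowest weight $\mu$, evaluation on a lowest weight vector shows that $\mathcal C$ is the scalar
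$$(q-q^{-1})^{-2}\sum_{j=1}^{N+1}q^{N+3-2j-2(\mu,\eta_j)}.$$
Since $\sum_j(\mu,\eta_j)=0$, this scalar tends to $+\infty$ as $|\mu|\to\infty$. Thus $D$ has an orthonormal eigenbasis in $\mathcal S$ whose eigenvalues tend to infinity in absolute value. ∎

## References

Numbered references to [M1] and [DD] follow the arXiv versions.

- **[DD]** F. D'Andrea and L. Dąbrowski, *Dirac operators on quantum projective spaces*, Comm. Math. Phys. 295 (2010), 731–790. arXiv:0901.4735.
- **[DOS]** B. Das, R. Ó Buachalla and P. Somberg, *A Dolbeault–Dirac spectral triple for quantum projective space*, Doc. Math. 25 (2020). arXiv:1903.07599.
- **[K]** U. Krähmer, *Dirac operators on quantum flag manifolds*, Lett. Math. Phys. 67 (2004), 49–59.
- **[KS]** A. Klimyk and K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.
- **[KTS]** U. Krähmer and M. Tucker-Simmons, *On the Dolbeault–Dirac operator of quantized symmetric spaces*, Trans. London Math. Soc. 2 (2015), 33–56. arXiv:1307.7106.
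- **[L]** G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- **[M1]** M. Matassa, *On the Dolbeault–Dirac operators on quantum projective spaces*, J. Lie Theory 28 (2018), 211–244. arXiv:1507.01823.
- **[M2]** M. Matassa, *Dolbeault–Dirac operators, quantum Clifford algebras and the Parthasarathy formula*, arXiv:1606.01827.
- **[M3]** M. Matassa, *The Parthasarathy formula and a spectral triple for the quantum Lagrangian Grassmannian of rank two*, Lett. Math. Phys. 109 (2019), 1703–1734. arXiv:1810.06456.
- **[Z]** S. Zwicknagl, *R-matrix Poisson algebras and their deformations*, Adv. Math. 220 (2009), 1–58.
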